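\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\ui}{\mathcal I}

\title[Connectivity of ergodic IETs]{Connectivity of ergodic IETs:\\ A proof by the box principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boshernitzan and Chaika proved that, for every IET (interval exchange transformation) $T$ and every $T$-ergodic measure $\mu$,
\[
\liminf_{n\to\infty}\, n\,|T^nx-y|=0\quad\text{for $\mu\times\mu$-a.\,a. }(x,y). \tag{A}
\]
We give a short, self-contained proof of (A). It rests on a statement of Dirichlet type in which no measure appears: if $(r+2)m+1$ points lie on distinct orbits of an $r$-IET and have dense backward orbits, then the lower limit in (A) is at most $1/m$ for some two of them. The zero--infinity law on which the original proof depends is not needed.
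\end{abstract}

\maketitle

\section{\bf Introduction}

Let $T$ be an IET of $\ui=[0,1)$ and let $\mu$ be a $T$-ergodic measure. The speed at which the orbit of $x$ approaches a target $y$ is recorded by the \emph{connectivity gauge}
\[
\phi(x,y)=\liminf_{n\to\infty}\, n\,|T^nx-y|\in[0,\infty],\qquad x,y\in\ui .
\]
The central result of Boshernitzan and Chaika \cite[Theorem 3]{BC} is that $\phi$ vanishes $\mu\times\mu$-almost everywhere (Theorem~\ref{thm:main} below). For irrational rotations this is due to Kim \cite{Kim}, and another proof in that case was given by Tseng \cite{Ts}. Finer shrinking target results, valid for almost every IET, can be found in \cite{Ch} and \cite{CC}.

The proof in \cite{BC} has two stages. The first shows that $\phi$ is almost surely constant and that the constant is $0$ or $\infty$. It requires an ergodicity argument in each of the two variables, together with a general zero--infinity law, the Extremality Gauge Theorem \cite[Theorem 2]{BC}. That law is proved using the ergodic decomposition and the pointwise ergodic theorem. The second stage excludes the value $\infty$. One passes to a minimal component, selects towers whose measures are bounded from below, and estimates the measure of a $\limsup$ set of pairs.

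We argue with finitely many points instead. The box principle shows that, among enough points, some two have small gauge (Theorem~\ref{thm:box}). On the other hand, $\phi(x,y)$ almost surely depends on $y$ alone. If it were not almost surely zero, a suitable random sample of any size would therefore have all its gauges bounded away from zero, a contradiction. This argument dispenses with the zero--infinity law, the invariance of $\phi$ in $y$, the decomposition into minimal components, and the estimates for the $\mu$-measure of towers. It uses only the definition of ergodicity and Fubini's theorem.

Two ideas are taken over from \cite{BC}: the invariance of $\phi$ in $x$, and the comparison of two points lying in the same tower. The fact that an $r$-IET has at most $r+2$ towers over an interval is classical (see \cite{Ke}, \cite{Ka} and \cite[Chapter 5, \S3]{CFS}). We prove the form of it that we use. A related counting method, based on a planar packing problem, was applied by Boshernitzan and Delecroix \cite{BD} to the recurrence gauge $\phi(x,x)$.

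The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:box} and~\ref{sec:main}.

\section{\bf Notation and Definitions}

An \emph{interval} is a set $J=[a,b)\subset\ui$ with $a<b$. Its length is $|J|=b-a$ and its interior is $(a,b)$.

An \emph{$r$-IET} is a bijection $T\colon\ui\to\ui$ for which $\ui$ splits into $r$ intervals, on each of which $T$ is a translation. The $r-1$ points separating these intervals are the \emph{division points}. Orbits are two-sided unless stated otherwise. For an interval $J$, we write
\[
U_J=\bigcup_{k\ge0}T^kJ
\]
for the set of points whose backward orbit meets $J$.

A \emph{$T$-ergodic measure} is a $T$-invariant Borel probability measure for which every invariant Borel set has measure $0$ or $1$. It may be singular or have atoms.

\section{\bf Results on IETs}\label{sec:results}

\begin{thm}[Boshernitzan and Chaika]\label{thm:main}
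For every IET $T$ and every $T$-ergodic measure $\mu$, we have $\phi(x,y)=0$ for $\mu\times\mu$-a.\,a.\ $(x,y)\in\ui^2$.
\end{thm}

\begin{rem}
Examples in \cite[Theorems 4 and 5]{BC} show that $\mu$ cannot be replaced by the Lebesgue measure for an arbitrary minimal IET, and that the factor $n$ cannot be replaced by any $s_n$ with $s_n/n\to\infty$. We do not revisit these examples.
\end{rem}

Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{thm}\label{thm:box}
Let $T$ be an $r$-IET, and let $m\ge1$ and $M>(r+2)m$ be integers. Assume that the points $x_1,\dots,x_M\in\ui$ lie on distinct orbits, and that there are arbitrarily short intervals $J$ with $x_1,\dots,x_M\in U_J$. Then
\[
\phi(x_i,x_j)\le 1/m\quad\text{for some } i\ne j .
\]
\end{thm}

The assumption on the intervals $J$ is automatic if the backward orbits of the $x_i$ are dense.

\section{\bf Proof of Theorem \ref{thm:box}}\label{sec:box}

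We first prove the result at a single scale.

\begin{lem}\label{lem:box}
Let $T$, $m$, $M$ be as in Theorem~\ref{thm:box}, let $J$ be an interval, and let $x_1,\dots,x_M\in U_J$. Then there are $i\neq j$ and an integer $n\ge0$ such that
\[
|T^nx_i-x_j|<|J|\qquad\text{and}\qquad n\,|T^nx_i-x_j|<1/m .
\]
\end{lem}

\begin{proof}
For $x\in U_J$, let $h(x)$ be the least $k\ge0$ with $T^{-k}x\in J$, and set $p(x)=T^{-h(x)}x\in J$. Let $D$ consist of the division points and of the points that $T$ sends to an endpoint of $J$. Thus $D$ has at most $r+1$ elements. If an interval has no point of $D$ in its interior, then $T$ translates it, and its image lies either in $J$ or in $\ui\setminus J$.

Cut $J$ at the points $p(d)$, $d\in D\cap U_J$. This gives at most $r+2$ intervals, which we call \emph{bases}. We claim that if $K$ is the base containing $p(x)$, then for $0\le k\le h(x)$
\begin{equation}\label{eq:tower}
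T^k\text{ is a translation on }K,\quad\text{and}\quad h=k\text{ on }T^kK .
\end{equation}
This is clear for $k=0$. Assume it for some $k<h(x)$. Then $p=T^{-k}$ on $T^kK$, so a point of $D$ interior to $T^kK$ would produce a cut interior to $K$, which is impossible. Hence $T^{k+1}$ is a translation on $K$, and $T^{k+1}K$ lies in $J$ or in $\ui\setminus J$. It contains $T^{k+1}p(x)$, which is outside $J$ by the minimality of $h(x)$. So $T^{k+1}K\subset\ui\setminus J$, whence $h=k+1$ on it. This proves the claim.

The intervals $T^kK$ in \eqref{eq:tower} have length $|K|$, and they are disjoint because $h$ takes different values on them. Therefore
\begin{equation}\label{eq:area}
h(x)\,|K|<1 .
\end{equation}

Now divide each base into $m$ intervals of equal length. There are fewer than $M$ of these boxes, so for some $i\ne j$ the points $p(x_i)$ and $p(x_j)$ share a box, say in the base $K$. Order the two indices so that $n=h(x_j)-h(x_i)\ge0$. The map $T^{h(x_j)}$ sends $p(x_i)$ to $T^nx_i$ and $p(x_j)$ to $x_j$, and by \eqref{eq:tower} it is a translation on $K$. Thus
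\[
|T^nx_i-x_j|=|p(x_i)-p(x_j)|<|K|/m .
\]
Both inequalities follow, since $|K|\le|J|$ and, by \eqref{eq:area}, $n|K|\le h(x_j)|K|<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
Suppose that $\phi(x_i,x_j)>1/m$ for all $i\ne j$. Then only finitely many triples $(i,j,n)$ with $i\ne j$ and $n\geq0$ satisfy $n\,|T^nx_i-x_j|<1/m$. The corresponding distances $|T^nx_i-x_j|$ are positive because the orbits are distinct. Choose $J$ shorter than all of these distances, with $x_1,\dots,x_M\in U_J$. This contradicts Lemma~\ref{lem:box}.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}
If $\mu$ has an atom, then it is carried by one periodic orbit. For $x,y$ in that orbit, $T^nx=y$ infinitely often, so $\phi(x,y)=0$. Assume from now on that $\mu$ has no atoms.

For each $l\ge1$, fix an interval $J_l$ of length $1/l$ with $\mu(J_l)>0$. Since $TU_{J_l}\subset U_{J_l}$, ergodicity gives $\mu(U_{J_l})=1$.

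Since $(n-1)/n\to1$, we have $\phi(Tx,y)=\phi(x,y)$ for all $x,y$. By ergodicity, for each $y$ the function $\phi(\cdot,y)$ is $\mu$-a.\,e.\ equal to the constant
\[
g(y)=\int\phi(x,y)\,d\mu(x)\in[0,\infty].
\]
By Fubini's theorem, $g$ is measurable and $\phi(x,y)=g(y)$ for $\mu\times\mu$-a.\,a.\ $(x,y)$. It remains to show that $Y=\{y\in\ui\mid g(y)>1/m\}$ is $\mu$-null for each integer $m\ge1$.

Let $T$ be an $r$-IET and set $M=(r+2)m+1$. With respect to $\mu^M$, almost every $(x_1,\dots,x_M)$ has the following properties:
\begin{enumerate}
\item the $x_i$ lie on distinct orbits (orbits are countable, hence $\mu$-null);
\item $x_1,\dots,x_M\in U_{J_l}$ for every $l$;
\item $\phi(x_i,x_j)=g(x_j)$ for all $i\ne j$.
\end{enumerate}
By Theorem~\ref{thm:box}, such a tuple has $g(x_j)\le1/m$ for some $j$, so it does not lie in $Y^M$. Hence $\mu(Y)^M=\mu^M(Y^M)=0$.
\end{proof}

\section{\bf Remarks and a Question}

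This section concerns the sharpness of Theorem~\ref{thm:box}. It is not used in the proofs above.

\begin{rem}\label{rem:additive}
The condition $M>(r+2)m$ can be replaced by $M\ge m+r+2$. In the proof of Lemma~\ref{lem:box}, keep only the bases $K$ that contain some $p(x_i)$, and set $H_K=1+\max\{h(x_i)\mid p(x_i)\in K\}$. By \eqref{eq:tower}, all the intervals $T^kK$ with $0\le k<H_K$ are disjoint, so $\sum_K H_K|K|\le1$. Divide each $K$ into $\lceil mH_K|K|\rceil$ equal boxes. There are fewer than $m+r+2$ boxes in all, and those in $K$ have length at most $1/(mH_K)$. Since $n<H_K$, the proof ends as before.
\end{rem}

\begin{ex}\label{ex:golden}
Let $T$ be the rotation by $\alpha=(\sqrt5-1)/2$, and let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Recall that $\liminf_{n\to\infty} n\|n\alpha\|=1/\sqrt5$ (see \cite[Chapter I]{Ca}). Hence $\phi\ge1/\sqrt5$ for any two points of one orbit, so the orbits in Theorem~\ref{thm:box} have to be distinct.

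Next, consider the $M=q^2$ points $(u+v\alpha)/q \bmod 1$, where $u,v\in\{0,\dots,q-1\}$. They lie on distinct orbits. If $x,y$ are two of them, then for some fixed integer $w$ and all $n$,
\[
|T^nx-y|\ge\|q(T^nx-y)\|/q=\|(qn+w)\alpha\|/q .
\]
Thus $\phi(x,y)\ge1/(\sqrt5\,M)$, and the bound in Theorem~\ref{thm:box} has the correct order in $M$.
\end{ex}

\begin{question}
Fix $r\ge2$. Let $c_r(M)$ be the supremum of $\min_{i\ne j}\phi(x_i,x_j)$ over all $r$-IETs and all $M$-tuples of points with distinct orbits and dense backward orbits. By Remark~\ref{rem:additive} and Example~\ref{ex:golden},
\[
1/\sqrt5\le\limsup_{M\to\infty}M\,c_r(M)\le1 .
\]
Is the value $1/\sqrt5$, as it is for the recurrence problem solved in \cite{BD}?
\end{question}

\begin{thebibliography}{CFS}

\bibitem[BC]{BC} M. Boshernitzan and J. Chaika, \emph{Diophantine properties of IETs and general systems: quantitative proximality and connectivity}, Invent. Math. 192 (2013), 375--412. Theorem numbers and the description of the proof refer to arXiv:0910.5422.

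\bibitem[BD]{BD} M. Boshernitzan and V. Delecroix, \emph{From a packing problem to quantitative recurrence in $[0,1]$ and the Lagrange spectrum of interval exchanges}, Discrete Analysis 2017:10, 25 pp.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem[Ch]{Ch} J. Chaika, \emph{Shrinking targets for IETs: extending a theorem of Kurzweil}, arXiv:0910.2694.

\bibitem[CC]{CC} J. Chaika and D. Constantine, \emph{Quantitative shrinking target properties for rotations and interval exchanges}, arXiv:1201.0941.

\bibitem[CFS]{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem[Ka]{Ka} A. Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. 35 (1980), 301--310.

\bibitem[Ke]{Ke} M. Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.

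\bibitem[Ki]{Kim} D. H. Kim, \emph{The shrinking target property of irrational rotations}, Nonlinearity 20 (2007), 1637--1643.

\bibitem[Ts]{Ts} J. Tseng, \emph{On circle rotations and the shrinking target properties}, arXiv:math/0702853.

\end{thebibliography}

\end{document}
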